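\documentclass[preprint,12pt]{elsarticle}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{MO}{The Moffatt--Oh Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\mat}[1]{\mathbf{#1}}
\journal{}

\begin{document}
\begin{frontmatter}
\title{A stable 2-isomorphism theorem for delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Moffatt and Oh proved that the delta-matroid of a ribbon graph determines it up to vertex joins, vertex cuts and mutation. We show that if the delta-matroids of two ribbon graphs are at rank distance $k$, then these moves together with $\Theta(k)$ splits and merges of vertices are necessary and sufficient to pass from one to the other. We also find the optimal order of growth when distance is measured by feasible sets.
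\end{abstract}
\end{frontmatter}

\section{Introduction}

Whitney's 2-Isomorphism Theorem~\cite{Wh} describes how much of a graph is remembered by its cycle matroid. For a graph embedded in a surface, or equivalently a ribbon graph $\G$, the role of the cycle matroid is taken by the delta-matroid $D(\G)$~\cite{Bmap,CMNR1}. Moffatt and Oh~\cite{MO} found the corresponding theorem.

\begin{MO}
Two ribbon graphs have isomorphic delta-matroids if and only if they are related by isomorphism, vertex joins, vertex cuts and mutation.
\end{MO}

This gives no information when the delta-matroids are close but not isomorphic. An obvious source of such pairs is \emph{surgery}, by which we mean merging two vertices into one or splitting one vertex into two. We show that it is the only source.

Let $\G$ and $\bH$ have the same edge set. Write $d(\G,\bH)$ for the least number of surgeries in a sequence of surgeries, vertex joins, vertex cuts and mutations taking $\G$ to $\bH$. Their delta-matroids are binary, and we compare them by the \emph{rank distance} $\rho$ of Definition~\ref{d:rank}. For delta-matroids given by symmetric matrices $\mat A$ and $\mat B$ over $\GF(2)$, this is the rank of $\mat A-\mat B$.

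\begin{theorem}\label{t1}
There is an absolute constant $C_1$ such that all ribbon graphs $\G$ and $\bH$ on the same edge set satisfy
\[
\rho(D(\G),D(\bH))\le d(\G,\bH)\le C_1\,\rho(D(\G),D(\bH)).
\]
\end{theorem}

Minimising over bijections between the edge sets gives a version for unlabelled ribbon graphs, whose case $\rho=0$ is the Moffatt--Oh Theorem. There is no assumption on genus, orientability or connectivity. The theorem determines $d$ up to a constant factor for every pair. Our constant is very large, and we do not determine the best one.

Delta-matroids can also be compared directly as set systems. Let $h(D_1,D_2)$ be the least $t$ such that each feasible set of either differs in at most $t$ elements from a feasible set of the other. Let $h^+(D_1,D_2)=\max_X h(D_1+X,D_2+X)$, where $+X$ denotes loop complementation.

\begin{theorem}\label{t2}
For ribbon graphs $\G$ and $\bH$ on the same edge set, write $h$ and $h^+$ for these distances between $D(\G)$ and $D(\bH)$. There are absolute constants $C_2,c_2>0$ for which the following hold.
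\begin{enumerate}
\item Every pair satisfies $h^+\le d(\G,\bH)\le C_2\,h^+\log(h^++1)$.
\item There are pairs with $h^+$ arbitrarily large and $d(\G,\bH)\ge c_2\,h^+\log(h^++1)$.
\item For each $n\ge5$ there is an orientable pair on $n$ edges with $h\le2$ and $d(\G,\bH)\ge n-1$.
\end{enumerate}
\end{theorem}

The closest earlier results concern distance zero. Besides~\cite{MO}, they include the theorem of Chmutov and Lando on chord diagrams~\cite{CL}, and Traldi's theorem on transition matroids of 4-regular graphs~\cite{Tr}, which builds on work of Ghier. For abstract graphs, Shih~\cite{Sh} described the pairs in which one cycle space is a hyperplane of the other. Low-rank perturbations are a standard measure of closeness for represented matroids~\cite{GGW} and for vertex-minors~\cite{EP}. We know of no earlier bound on $d$ in terms of $\rho$ when $\rho>0$.

The proof in~\cite{MO} uses the uniqueness of the chord diagram of a prime circle graph. That does not apply after a perturbation, and our proof does not use it. We instead pass to medial graphs and study a minimal counterexample, using a parity identity for triples of cycles together with network flows. The identity is in the spirit of Naji's equations for circle graphs~\cite{Na}. We also borrow ball growing from~\cite{Aw}, and the analysis of large sets with small boundary from the theory of kernelization~\cite{Bod}.

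\section{Background}

The material in this section is standard. It goes back to Bouchet's isotropic systems~\cite{Biso}; see~\cite{KS,Zh} for the language of Lagrangians. All vector spaces are over $\GF(2)$, and the sum of two sets is their symmetric difference.

\subsection{Delta-matroids and Lagrangians}

Let $U$ carry a non-degenerate alternating form. A \emph{Lagrangian} is a subspace $L$ with $L=L^\perp$. Lagrangians satisfy $(L\cap L')^\perp=L+L'$, and
\[\rho(L,L')=\dim L-\dim(L\cap L')\]
is a metric on them. If $W\subseteq W^\perp$, the \emph{reduction} $L/W$ is the image of $L\cap W^\perp$ in $W^\perp/W$. It is a Lagrangian, and it can be computed by reducing by the vectors of any basis of $W$ in turn.

\begin{lemma}\label{l:red}
Let $0\ne p\in U$. Then $\rho(L/p,L'/p)\le\rho(L,L')$. The inequality is strict if $p\in(L+L')\setminus(L\cap L')$, and is an equality if $p\notin L+L'$.
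\end{lemma}
\begin{proof}
Put $I=L\cap L'$. We have $\dim L/p=\dim L-1$, and $L/p\cap L'/p$ contains the image of $I\cap p^\perp$. This image has dimension $\dim I$ if $p\in I^\perp\setminus I$, and $\dim I-1$ otherwise. If $p\notin L+L'$, it is the whole intersection.
\end{proof}

For a symmetric matrix $\mat A$ indexed by $E$, the feasible sets of $D(\mat A)$ are those $X\subseteq E$ whose principal submatrix is non-singular. The \emph{twist} of a set system by $Y$ replaces each feasible set $X$ with $X+Y$. The \emph{binary delta-matroids} are the twists of the systems $D(\mat A)$.

Let $U_E=\bigoplus_{e\in E}U_e$ be an orthogonal sum, where $U_e$ has a basis $\alpha_e,\beta_e$ with $\langle\alpha_e,\beta_e\rangle=1$. A \emph{state} is a Lagrangian spanned by one non-zero vector from each $U_e$. The state $T_X$ uses $\beta_e$ for $e\in X$ and $\alpha_e$ otherwise. To a Lagrangian $L$ associate the set system $\{X:L\cap T_X=0\}$.

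For any $X$, the number $\dim(L\cap T_X)$ is the least size of $X+Y$ with $Y$ in this system. Indeed, changing one element of $X$ alters the dimension by at most one. It lowers the dimension if some vector of $L\cap T_X$ is non-zero at that element, since all of $L$ is orthogonal to that vector.

The Lagrangians with $L\cap T_\emptyset=0$ are the spaces $\{\sum_e x_e\beta_e+(\mat Ax)_e\alpha_e\}$ with $\mat A$ symmetric. The associated set system is $D(\mat A)$, which determines $\mat A$. Interchanging $\alpha_e$ and $\beta_e$ twists by $e$. Hence each binary delta-matroid $D$ arises from exactly one Lagrangian $L(D)$.

\begin{definition}\label{d:rank}
The \emph{rank distance} between binary delta-matroids on $E$ is $\rho(D_1,D_2)=\rho(L(D_1),L(D_2))$.
\end{definition}

\subsection{Even graphs}

A \emph{frame} is a finite set $S$ of \emph{half-edges}, partitioned into non-empty sets of even size called \emph{vertices}. An \emph{even graph} $F$ on the frame is a perfect matching of $S$, whose pairs are its \emph{edges}. We identify sets of edges and sets of vertices with their unions in $S$, and write $x(a)$ for the indicator of $a\in x$. For edge sets $Y$ and $z$, we let $|Y|$ be the number of edges in $Y$, and $Y\cdot z$ the parity of the number of common edges.

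For $x\subseteq S$, let $\partial_Fx$ be the set of edges with exactly one half-edge in $x$. A \emph{cut} is a set $\partial_FX$ with $X$ a set of vertices, and a \emph{star} is the cut of a single vertex. Cuts of $F$ have even size. A subset of $S$ is \emph{even} if it meets every vertex in an even number of half-edges. A \emph{cycle} is a set of edges that is even in this sense, and $Z(F)$ is the space of cycles. We use the same notation for cuts and cycles of subgraphs.

Let $U$ be the space of even sets modulo unions of vertices, and write $[x]$ for the class of $x$. The parity of the number of common half-edges is a non-degenerate alternating form on $U$. Let $L(F)$ be the image of $Z(F)$. If $F$ has $m$ edges and $n$ vertices, then $\dim U=2(m-n)$ and $\dim L(F)=m-n$. As the form vanishes on $L(F)$, it is a Lagrangian. For even $x$ and $z\in Z(F)$,
\begin{equation}\label{e:cut}
\langle[x],[z]\rangle=\partial_Fx\cdot z,
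\qquad\text{and}\qquad
[x]\in L(F)\iff\partial_Fx\text{ is a cut of }F.
\end{equation}

\subsection{Ribbon graphs and their delta-matroids}

A \emph{ribbon graph} $\G$ is a surface built from discs, its \emph{vertices}, and disjoint rectangles, its \emph{edges}, each attached to the vertices along two opposite sides. We work up to homeomorphisms that preserve this structure and the edge labels. A set $X$ of edges is feasible in $D(\G)$ if the union of $X$ and all the vertices has one boundary component in each component of $\G$. Giving each edge of $X$ a half-twist changes $D(\G)$ into its \emph{loop complement} $D(\G)+X$~\cite{CMNR2}. We need nothing else about loop complementation.

Take the corners of the rectangles as half-edges, the four corners of each forming one vertex of a frame. The arcs of vertex boundary between consecutive attached sides match these corners. This gives a 4-regular even graph, the \emph{medial graph} $F$ of $\G$. Conversely, each matching of the corners determines a ribbon graph up to isolated vertices: draw the arcs, and cap the closed curves that they form with the attached sides.

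The non-zero vectors at a vertex $e$ of $F$ are the three pairings of its corners. Let $\alpha_e$ be the pairing along the attached sides and $\beta_e$ the pairing along the other two sides. This identifies $U$ with $U_E$. A state $T$ partitions $F$ into closed trails, whose unions are the cycles with class in $T$. Thus
\begin{equation}\label{e:null}
\dim(L(F)\cap T)=\#\{\text{closed trails of }T\}-\#\{\text{components of }F\}.
\end{equation}
The closed trails of $T_X$ follow the boundary components defined by $X$, so $L(F)=L(D(\G))$. A half-twist of $e$ interchanges $\beta_e$ and $\alpha_e+\beta_e$.

\section{Surgery and the main result}

This section defines the moves and reduces Theorem~\ref{t1} to a statement about even graphs. The arcs in the first definition lie both on a vertex and on the boundary of the ribbon graph.

\begin{definition}
A \emph{merge} identifies arcs on two distinct vertices, and a \emph{split} is its inverse. Both are called \emph{surgeries}. A merge of vertices in different components is a \emph{vertex join}, and its inverse is a \emph{vertex cut}.

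Suppose that a ribbon graph is formed by identifying two disjoint directed arcs of $\G_1$ with two of $\G_2$. A \emph{mutation}~\cite{MO} makes the identifications again after reversing both arcs of $\G_2$, interchanging them, or doing both.
\end{definition}

\begin{definition}
A \emph{switch} in an even graph replaces two edges $ab,cd$ with $ac,bd$. A switch on edges in different components is a \emph{join}, and its inverse is a \emph{separation}. Suppose that $\partial_FX=\{a_ib_i:1\le i\le4\}$, with each $a_i$ in the vertex set $X$. A \emph{mutation} at this cut replaces its edges with the edges $a_ib_{\pi(i)}$, where $\pi$ is in the Klein group $\{1,(12)(34),(13)(24),(14)(23)\}$.

Joins, separations and mutations are \emph{free moves}. We write $\sw(F,F')$ for the least number of other switches needed, together with free moves, to take $F$ to $F'$.
\end{definition}

For 4-regular graphs the free moves are those of~\cite{Tr}. Note that $\sw(F,F')$ is at most the number of edges, since the edges of $F'$ can be created one at a time.

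\begin{lemma}\label{l:moves}
Free moves preserve $L(F)$, and a switch moves it by rank distance at most one. If $F$ and $F'$ are the medial graphs of $\G$ and $\bH$, then
\[\rho(D(\G),D(\bH))\le d(\G,\bH)\le2\sw(F,F').\]
\end{lemma}
\begin{proof}
A cycle containing both or neither of two edges remains a cycle when they are switched. For a separation this covers every cycle. The Klein group takes each even subset of $\{1,2,3,4\}$ to itself or its complement. So if $z$ is a cycle, then $z$ or $z+X$ is a cycle after a mutation at $\partial_FX$. This proves the first sentence.

A surgery switches two edges of the medial graph or leaves it unchanged, and the other ribbon graph moves preserve the delta-matroid~\cite{MO}. This gives the lower bound.

Conversely, a switch of two arcs is a merge, a split, or a split followed by a merge. Joins and separations are vertex joins and vertex cuts. For a mutation, sever the vertex boundaries at the midpoints of the four arcs, leaving two paths on each side of the cut. Close each path on the first side with a new arc, and connect the corresponding ends on the second side with new arcs. This gives $\G_1$ and $\G_2$, the new arcs of $\G_1$ lying on distinct vertices. Their three mutations are the three non-identity elements of the Klein group.
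\end{proof}

Theorem~\ref{t1} therefore follows from the next result, with $C_1=2C$.

\begin{theorem}\label{t3}
There is an absolute constant $C$ such that $\sw(F,F')\le C\rho(L(F),L(F'))$ for all even graphs $F$ and $F'$ on the same frame.
\end{theorem}

We need one more operation. To \emph{detach} two half-edges $a,b$ of a vertex $v$, make $ab$ a loop by at most one switch, then delete the loop, discarding $v$ if it becomes empty. Cycles containing both or neither of $a,b$ give cycles of the new graph. Hence detaching replaces $L(F)$ with its reduction by the span of $[\{a,b\}]$.

\section{The proof of Theorem~\ref{t1}}

Let $C$ be a large constant, to be fixed in Section~\ref{s:end}, and suppose that Theorem~\ref{t3} fails for it. Write $L=L(F)$ and $L'=L(F')$. Call a counterexample $(F,F')$ \emph{critical} if it minimises the number $m$ of edges, then minimises $k=\rho(L,L')$, and then maximises the total number of components. Throughout this section $(F,F')$ is critical, so $k<m/C$. Every lemma also holds with $F$ and $F'$ interchanged. Put
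\[\C=\{z\in Z(F):[z]\in L'\},\qquad \C'=\{z\in Z(F'):[z]\in L\}.\]
These subspaces have codimension $k$.

\subsection{Critical pairs}

Call two half-edges \emph{similar} if they are equal or belong to the same vertex of degree four.

\begin{lemma}\label{l:crit}
The following hold.
\begin{enumerate}
\item[(a)] No cut of $F$ has exactly two edges. Mutating $F$ gives another critical pair.
\item[(b)] If $x$ is an even set of at most $C$ half-edges and $[x]\in L+L'$, then $[x]\in L\cap L'$.
\item[(c)] $F$ is loopless and has minimum degree at least four. If $ab\in F$, and $a_1,b_1$ are similar to $a,b$ respectively, then $a_1b_1\notin F'$.
\item[(d)] If distinct half-edges $a,b$ lie in one component of $F'$, and $z(a)=z(b)$ for all $z\in\C'$, then $ab\in F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A cut of size two would allow a separation, increasing the number of components. So the edges of a cut of size four meet just one component of each side, and mutation preserves the number of components.

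(b) Suppose not. Divide $x$ into pairs within vertices and detach them in both graphs, using at most $C$ switches. This reduces $L$ and $L'$ by a subspace containing $[x]$. By Lemma~\ref{l:red} the new rank distance is at most $k-1$. Minimality gives $\sw(F,F')\le C+C(k-1)$, a contradiction.

(c) First suppose that $ab$ is an edge of both graphs. Unite the vertices containing $a$ and $b$ if they differ, and remove $a$ and $b$, discarding an empty vertex. Moves on the smaller frame lift to moves that leave $ab$ in place. Removing $a,b$ maps $Z(F)$ onto the new cycle space. It maps $\C$ into the new $\C$, because a vertex set $T$ with $z+T\in Z(F')$ contains both or neither of $a,b$. So the rank distance has not increased, contradicting minimality. Thus there is no common edge.

If $x$ is a loop of $F$, then $\partial_{F'}x$ is a cut by (b) and~\eqref{e:cut}. It is empty by (a), which makes $x$ a common edge. So there are no loops, and by (a) no vertices of degree two. Finally, mutations at the stars of the ends of $ab$ turn it into $a_1b_1$, which therefore is not in $F'$.

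(d) Suppose that $aa'$ and $bb'$ are distinct edges of $F'$. Their component stays connected when both are deleted. So there are even sets $x_1$ and $x_2$ consisting of other edges of $F'$ together with $\{a,a'\}$ and $\{a,b\}$ respectively. We have $\langle[x_1],[x_2]\rangle=1$.

The hyperplane $L_0=L'\cap[x_2]^\perp$ of $L'$ consists of the classes of cycles using both or neither of the two edges. By hypothesis $L\cap L_0=L\cap L'$. The space $L_0^\perp$ is the union of the three Lagrangians obtained by adjoining $[x_1]$, $[x_2]$ or $[x_1+x_2]$ to $L_0$. They belong to $F'$ and its two switches on $aa',bb'$. Since
\[\dim(L\cap L_0^\perp)=\dim U-\dim(L+L_0)=\dim(L\cap L_0)+1,\]
one of these switches lowers $k$. This contradicts minimality.
\end{proof}

\begin{lemma}\label{l:conf}
$F$ contains none of the following:
\begin{enumerate}
\item[(a)] two parallel edges with an end of degree four;
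\item[(b)] three parallel edges;
\item[(c)] triangles $v_1v_2v_3$ and $v_2v_3v_4$ sharing an edge, on four distinct vertices of degree four.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:crit}(b), all the cycles of $F$ considered here lie in $\C$.

(a) Let the edges be $a_1b_1,a_2b_2$, with $a_i\in u$ and $b_i\in v$, where $v$ has degree four. Let $x$ be their union, so that $\partial_{F'}x=\partial_{F'}T$ for a vertex set $T$. Adding $v$ to both $x$ and $T$ if necessary, assume that $T$ separates $u$ from $v$. If the cut is empty, $F'$ matches $a_1$ into $v$. Otherwise it has four edges, and a mutation matches $a_1$ into $v$. Both contradict Lemma~\ref{l:crit}(c).

(b) Let the edges be $a_ib_i$, with $a_i\in u$ and $b_i\in v$. For each pair $ij$ write $\partial_{F'}\{a_i,a_j,b_i,b_j\}=\partial_{F'}T_{ij}$ with $u\notin T_{ij}$. If this cut is empty, then $a_ib_j,a_jb_i\in F'$. If not, then $v\notin T_{ij}$, since otherwise a mutation creates $a_ib_i$; so all four half-edges are matched into $T_{ij}$. In the first case the partner $b_j$ of $a_i$ rules out both cases for the other pair containing $i$. Hence all three cuts are non-empty. But then $\partial_{F'}(T_{12}\cap T_{13})$ consists of just the two edges containing $a_1$ and $b_1$.

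(c) Choose $x',y'\in Z(F')$ with the classes of the first and second triangles. Taking complements in $S$ if necessary, assume that $x'$ avoids $v_4$ and $y'$ avoids $v_1$. The set $x'\cap y'$ of edges of $F'$ consists of one half-edge $a\in v_2$, one half-edge $b\in v_3$, and whole vertices. So $\partial_{F'}\{a,b\}$ is a cut, and must be empty. Thus $ab\in F'$, contrary to Lemma~\ref{l:crit}(c).
\end{proof}

\begin{lemma}\label{l:strip}
There are no distinct vertices $v_1,\dots,v_4$ and edge sets $K_0,\dots,K_4$ with $K_i=K_{i-1}+\partial_Fv_i$ such that either
\begin{enumerate}
\item[(a)] every $K_i$ has three edges; or
\item[(b)] every $K_i$ has four edges, and $K_0=\partial_FX$ for a vertex set $X$ avoiding $v_1,\dots,v_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i=1,2,3$ put $I_i=K_i\cap\partial_Fv_i$ and $O_i=K_i\cap\partial_Fv_{i+1}$. Each contains half of the corresponding star. By Lemma~\ref{l:conf}(a,b), neither contains the other. In case (b) this remains true after any mutation at $K_i$, since mutation preserves criticality and the hypothesis. The Klein group is transitive on triples and takes each pair to its complement. It follows in both cases that $|I_i|=|O_i|=2$ and $|I_i\cap O_i|=1$. So the four vertices have degree four and consecutive ones are adjacent.

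The edge of $I_1\setminus O_1$ lies in $K_2\setminus I_2$. In case (a) it therefore lies in $O_2$, and in case (b) we can arrange this by mutating at $K_2$. Thus $v_1$ is adjacent to $v_3$. In the same way $v_2$ is adjacent to $v_4$, possibly after a mutation at $K_3$, which preserves the edges among $v_1,v_2,v_3$. This contradicts Lemma~\ref{l:conf}(c).
\end{proof}

\subsection{A parity identity}

For $z\in\C$ there is a vertex set $T_z$ with $z+T_z\in Z(F')$. For an edge $e$ of $F$, put $s_e(z)=1$ if $e\in\partial_FT_z$, and $s_e(z)=0$ otherwise. Call a linear functional on a space of cycles \emph{trivial at $e=ab$} if it has the form $z\mapsto z(a_1)+z(b_1)$, with $a_1,b_1$ similar to $a,b$ respectively. Observe that
\begin{equation}\label{e:triv}
s_e(z)=z(a_1)+z(b_1)\iff(z+T_z)(a_1)=(z+T_z)(b_1).
\end{equation}

\begin{lemma}\label{l:par}
Suppose that $x,y\in\C$ and $x\cap y=\{e\}$.
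\begin{enumerate}
\item[(a)] There is an edge set $Y\subseteq x\cup y$ of even size with $s_e(w)=Y\cdot w$ for all $w\in\C$ and all choices of $T_w$.
\item[(b)] If $w\in\C$ and $w\cap x=w\cap y=\{e\}$, then $s_e(x)+s_e(y)+s_e(w)=0$.
\item[(c)] The functional $s_e$ on $\C$ is not trivial at $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $x,y,w\in\C$, the product of the indicators of $x+T_x$, $y+T_y$ and $w+T_w$ is constant on edges of $F'$, so its sum over $S$ is zero. Expand the product. The term $xyw$ sums to zero, being constant on edges of $F$. The terms with at least two factors $T$ sum to zero at each vertex. What remains is
\begin{equation}\label{e:cubic}
\partial_FT_x\cdot(y\cap w)+\partial_FT_y\cdot(x\cap w)+\partial_FT_w\cdot(x\cap y)=0.
\end{equation}
This gives (b), and gives (a) with $Y=(y\cap\partial_FT_x)+(x\cap\partial_FT_y)$. Taking $w=S$ and $T_w=\emptyset$ shows that $|Y|$ is even.

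Taking $w=\emptyset$ and $T_w$ a component of $F'$ shows that the ends of $e$ lie in one component of $F'$. Now (c) follows from~\eqref{e:triv} and Lemma~\ref{l:crit}(c,d).
\end{proof}

Let $G$ be a subgraph of $F$ containing an edge $e$ with ends $u,v$. We also allow a tree avoiding $u$ and $v$ to have been contracted.
\begin{itemize}
\item The edge $e$ is \emph{good} in $G$ if every cut of $G$ that contains $e$ and has at most four edges equals $\partial_Fu$ or $\partial_Fv$.
\item A \emph{bundle} is a cycle of $G$ containing $e$ and three further edge-disjoint $u$--$v$ paths.
\item The edge $e$ is \emph{rigid} in $G$ if there is a bundle, and every linear functional on $Z(G)$ that vanishes on all bundles is trivial at $e$.
\end{itemize}
Since stars of $F$ have at least four edges, an edge that is good in a subgraph is good in every larger subgraph.

\begin{lemma}\label{l:flow}
If $e$ is good in $G$, then it is rigid in $G$.
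\end{lemma}
\begin{proof}
Give the edges of $G-e$ capacity one. There is an integral $u$--$v$ flow of value three, and the support of any such flow forms a bundle with $e$. Let $E_0$ be the union of $\{e\}$ and the four-edge cuts containing $e$. Every bundle contains $E_0$.

Fix a flow. Its residual digraph has both directions of each unused edge and the reverse of each used edge. Suppose that an edge carries flow from $p$ to $q$, and that $q$ is not in the set $A$ of vertices reachable from $p$ in this digraph. Then every edge of $\partial_{G-e}A$ carries flow out of $A$. So $A$ separates $u$ from $v$, this cut has three edges, and our edge is in $E_0$. Thus every edge outside $E_0$ lies within a strong component.

Let $\sigma$ vanish on all bundles. Augmenting along a directed circuit gives another flow of value three, so $\sigma$ vanishes on the sum of the edges of each directed circuit. The directed circuits of a strongly connected digraph span its cycle space. Hence $\sigma$ vanishes on $Z(G-E_0)$, and $\sigma(z)=Y\cdot z$ for some $Y\subseteq E_0$. Evaluating on a bundle shows that $|Y|$ is even.

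So $Y$ is the sum of subsets of even size of $\partial_Fu$ and $\partial_Fv$, each empty unless its vertex has degree four. On cycles, a subset of a star defines the same functional as its complement in the star. We may therefore take each subset to be empty or a pair containing $e$, and so $\sigma$ is trivial at $e$.
\end{proof}

\begin{lemma}\label{l:local}
Let $F[X]\subseteq H\subseteq G$ be subgraphs of $F$, and let $e$ be an edge of $F[X]$ with ends $u,v$. Suppose that
\begin{enumerate}
\item[(i)] $H$ is connected with at most $C/2$ edges, and two cycles of $F[X]$ meet exactly in $e$;
\item[(ii)] of any two edge-disjoint $u$--$v$ paths in $G$, at least one lies in $H$;
\item[(iii)] each cycle of $F$, or its complement, agrees on the half-edges of $X$ with a cycle of $G$.
\end{enumerate}
Then $e$ is not rigid in $G$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:crit}(b), $Z(H)\subseteq\C$. So Lemma~\ref{l:par}(a) gives a set $Y$ of edges of $F[X]$ representing $s_e$. Let $\phi$ be a bundle. Two of its three paths lie in $H$, so $s_e$ is also represented by a set $Y_\phi\subseteq\phi$ of edges of $H$. Both sets have even size.

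Joining the midpoints of the edges of $Y+Y_\phi$ in pairs by paths in $H$ gives an even set $x$ of half-edges of $H$ with $\partial_Fx=Y+Y_\phi$. By~\eqref{e:cut}, $[x]\in(L\cap L')^\perp=L+L'$. By Lemma~\ref{l:crit}(b), $[x]\in L$, so $Y+Y_\phi$ is a cut. Hence $Y\cdot\phi=Y_\phi\cdot\phi=0$.

If $e$ is rigid, it follows that $Y\cdot z=z(a_1)+z(b_1)$ on $Z(G)$, with $a_1,b_1$ similar to the half-edges of $e$. Both sides depend only on $z\cap X$ and are unchanged by complementing $z$. By (iii) they agree on $Z(F)$, contradicting Lemma~\ref{l:par}(c).
\end{proof}

\subsection{Small cuts}

Put $R=\sqrt{C/2}$. By Lemma~\ref{l:conf}(b), a set of at most $R$ vertices spans at most $C/2$ edges. In this subsection, a star always means a star of $F$.

\begin{lemma}\label{l:small}
If $X$ has between $2$ and $R$ vertices, then $|\partial_FX|\ge6$.
\end{lemma}
\begin{proof}
Let $X$ be a minimal counterexample. Then $H=F[X]$ is connected; choose an edge $e$ of it. If $\partial_FX=\emptyset$, then $e$ is good in $H$ by minimality, contradicting Lemmas~\ref{l:flow} and~\ref{l:local} with $G=H$.

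So $|\partial_FX|=4$. If a vertex $u\in X$ of degree four met two or more edges of $\partial_FX$, then $|\partial_F(X-u)|\le4$. Then $X-u$ would be one vertex, joined twice to $u$, contrary to Lemma~\ref{l:conf}(a). Hence some $f\in\partial_FX$ meets no end of $e$ of degree four.

The edges of $\partial_FX$ meet a single component of $F-X$. Let $G$ consist of $H$, a spanning tree of that component, and the three edges of $\partial_FX-f$. Let $\bar G$ be obtained by contracting the tree. A cut of $\bar G$ containing $e$ is $\partial_FA-f$ for a non-empty proper subset $A$ of $X$. If it has at most four edges, then $|\partial_FA|\le4$ by parity, so $A$ is an end of $e$ of degree four. Thus $e$ is good in $\bar G$, and so rigid there.

Cycles of $\bar G$ lift uniquely to $G$. Bundles lift to bundles, as the contracted vertex has degree three. So $e$ is rigid in $G$. But Lemma~\ref{l:local} applies. Condition (ii) holds since only three edges of $G$ leave $X$, and with a bundle this gives (i). For (iii), a cycle or its complement avoids $f$, and its restriction to $X$ can be completed through the tree.
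\end{proof}

\begin{lemma}\label{l:prot}
There is a constant $M$, independent of $C$, with the following property. Let $H$ be a connected subgraph of $F$ that has between $M$ and $R$ vertices, and contains all but at most $40$ of the half-edges at these vertices. Then some edge is good in $H$.
\end{lemma}
\begin{proof}
Suppose not. Then $H$ has at least $(M-1)/4$ distinct cuts of size at most four that are not stars. By the sunflower lemma~\cite{ER} and the pigeonhole principle, taking $M$ large gives as many sets $A_i\subseteq V(H)$ as we wish such that:
\begin{itemize}
\item $\partial_HA_i=K^*\cup K_i$ is one of these cuts, where $K^*$ and all the $K_i$ are pairwise disjoint and $|K_i|=\lambda\ge1$;
\item all the $A_i$ agree on the at most $46$ vertices that have a missing half-edge or meet $K^*$.
\end{itemize}
For $i\ne j$, the cuts $\partial_F(A_i\setminus A_j)$ and $\partial_F(A_j\setminus A_i)$ partition $K_i\cup K_j$. If both differences are non-empty, Lemma~\ref{l:small} shows that they are single vertices and $\lambda=4$. Both vertices meet $K_i$, as $K_j$ is not a star. So each $A_i$ is incomparable with at most $16$ others, and we can pass to a long chain.

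Keep every fourth member, to get $A_0\subset\dots\subset A_{23}$ in which each $D_i=A_i\setminus A_{i-1}$ has at least four vertices. Since $\partial_FD_i=K_{i-1}\cup K_i$, Lemma~\ref{l:small} shows that $F[D_i]$ is connected and $\lambda\in\{3,4\}$.

For $B\subseteq D_1\cup\dots\cup D_{11}$, call $K(B)=K_0+\partial_FB$ a \emph{section}. Its size has the parity of $\lambda$. It is submodular in $B$, since $K(B)=\partial_H(A_0\cup B)\setminus K^*$. Sections can be defined in the same way for $D_{13},\dots,D_{23}$. If both families had a section of size at most two, the vertices between them would violate Lemma~\ref{l:small}. So, renumbering if necessary, we may assume that every section has at least $\lambda$ edges.

Put $X=D_2\cup\dots\cup D_{10}$. Let $e$ be an edge of $F[D_6]$, and let $Y\ni e$ be a cut of $F[X]$ with at most four edges. We claim:
\begin{quote}
$(*)$ Either $Y$ is a star, or for some $i<6<j$ it separates $D_i$ from $D_j$, and its edges meeting $D=D_{i+1}\cup\dots\cup D_{j-1}$ form a section of size $\lambda$.
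\end{quote}
Choose $2\le i<6<j\le10$ so that $Y$ has no edge inside $D_i$ or $D_j$. Let $B$ be the side of $Y$ avoiding $D_j$. If $B$ also avoids $D_i$, then $e\in\partial_F(B\cap D)\subseteq Y$, and $Y$ is a star by Lemma~\ref{l:small}. Otherwise the edges in question form the section $K_i+\partial_F(B\cap D)$. This proves $(*)$.

No edge is good in $F[X]$, so each edge of $F[D_6]$ lies in a section of minimum size. The minimisers of $|K(B)|$ are closed under union and intersection. Take a maximal chain of them from $D_1\cup\dots\cup D_5$ to $D_1\cup\dots\cup D_6$, and let $B\subset B'$ be consecutive. No edge lies inside $B'\setminus B$, since a minimiser separating its ends would refine the chain. So $|K(\cdot)|$ is modular between $B$ and $B'$, and hence constant there. Thus the chain adds one vertex at a time. By Lemma~\ref{l:strip}(a), $\lambda=4$.

Let $W$ be the vertex set of the component of $F-X$ containing $D_1$. If $W$ avoided $D_{11}$, the sections in our chain would be the cuts $\partial_F(W\cup B)$, contrary to Lemma~\ref{l:strip}(b). So there is a shortest path $P$ from $D_1$ to $D_{11}$ in $F-X$. Put $H_1=F[D_1\cup\dots\cup D_{11}]$ and $G=H_1\cup P$.

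Any edge $e$ of $F[D_6]$ is good in $G$. Indeed, in the second case of $(*)$ the section already has four edges, and a fifth is needed to cut the route from $D_j$ through $P$ to $D_i$. On the other hand, Lemma~\ref{l:local} applies to $F[X]\subseteq H_1\subseteq G$. Condition (i) follows from $(*)$ and Menger's theorem. Condition (ii) holds since a path leaving $H_1$ uses all of $P$, and (iii) holds since $G-X$ is connected and $G$ contains every edge meeting $X$. This contradicts Lemma~\ref{l:flow}.
\end{proof}

Put $\gamma=1/(200(2M)^M)$, and assume from now on that $R\ge1/\gamma$.

\begin{lemma}\label{l:many}
If $G$ is obtained from $F$ by deleting at most $2\gamma m$ edges, then at least $\gamma m$ edges are good in $G$.
\end{lemma}
\begin{proof}
As long as some component has a bond (a minimal non-empty cut) with at most four edges and at least $M$ vertices on each side, delete that bond. Suppose that this happens $q$ times and leaves $G_1$. It is enough to find good edges in $G_1$.

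Suppose that $q>2\gamma m$. At least $q$ components of $G_1$ have $M$ or more vertices. At most $10q$ half-edges of $F$ are missing, so at most $q/4$ components miss more than $40$. As $F$ has at most $m/2$ vertices, fewer than $q/4$ components have more than $R$ vertices. Lemma~\ref{l:prot} gives at least $q/2>\gamma m$ good edges.

Suppose that $q\le2\gamma m$. At most $10\gamma m$ edges are missing; let $B$ be the set of their ends. An edge that is not good lies in a bond of $G_1$ that has at most four edges and is not a star. This bond has a connected side with fewer than $M$ vertices, which meets $B$ by Lemma~\ref{l:small}. By Lemma~\ref{l:conf}(b), the vertices on that side have degree at most $2M$ in $G_1$. Counting paths from $B$ through such vertices, at most $|B|(2M)^M\le m/10$ edges of $G_1$ are not good. So at least $m/2$ are good.
\end{proof}

\subsection{Completing the proof}\label{s:end}

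The cycles in a bundle may be long, and need not lie in $\C$. The next lemma lets us correct them inside a small set of edges. It holds for arbitrary graphs.

\begin{lemma}\label{l:abs}
For every $\eta>0$ there is $\varepsilon>0$ with the following property. If $H$ has at most $m$ edges and $\mathcal D$ is a subspace of $Z(H)$ of codimension at most $\varepsilon m$, then there is a set $K$ of at most $\eta m$ edges with $Z(H-K)\subseteq\mathcal D+Z(K)$.
\end{lemma}
\begin{proof}
Put $\beta=\eta/2$. Choose an integer $r\ge1$ so that $\varepsilon=(1+\beta)^{-r}$ satisfies $2(4r+5)\varepsilon\le\beta$. Let $e_j(v)$ count the edges inside the ball of radius $j$ about $v$. If a non-isolated vertex $v$ has $e_{j+1}(v)\le(1+\beta)e_j(v)$ for some $1\le j\le r$, set this ball of radius $j$ aside and put the edges leaving it into a set $K'$. Repeat in the remaining graph for as long as possible. Then $|K'|\le\beta m$.

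In what remains, each non-isolated vertex has $e_{r+1}(v)\ge1/\varepsilon$. Choose a maximal set of these vertices with disjoint balls of radius $r+1$, and call them roots. There are at most $\varepsilon m$ roots. Each non-isolated vertex $v$ of $H-K'$ has a path $\pi_v$ in $H-K'$ of length at most $2r+2$ to a root, or to the centre of its ball if it was set aside.

For each edge $f=uv$ of $H-K'$ put $g_f=\pi_u+f+\pi_v$, and let $\Gamma$ be the span of these sets. It contains every cycle $z$ of $H-K'$, since $z=\sum_{f\in z}g_f$. Only roots can have odd degree in a member of $\Gamma$. So $\Gamma/(\Gamma\cap\mathcal D)$ is spanned by at most $2\varepsilon m$ of the $g_f$. Their union $K''$ has at most $2(4r+5)\varepsilon m\le\beta m$ edges. Every cycle of $H-K'$ is the sum of a member of $\mathcal D$ and a subset of $K''$, which is necessarily a cycle. Take $K=K'\cup K''$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t3} and~\ref{t1}]
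Put $\eta=\gamma/10^4$ and take $\varepsilon$ from Lemma~\ref{l:abs}. Choose $C$ so that $1/C\le\min(\varepsilon,\eta)$ and $R\ge1/\eta$. We show that no critical pair exists.

Apply Lemma~\ref{l:abs} four times, each time to the graph $H$ left by the earlier deletions from $F$, with $\mathcal D=\C\cap Z(H)$. This gives disjoint sets $K_1,\dots,K_4$ of at most $\eta m$ edges each. Let $G$ be $F$ with all four deleted, and put $\C_1=\C\cap Z(G)$. There are linear maps $\Lambda_i\colon Z(G)\to\C$ that fix $\C_1$ pointwise and satisfy $\Lambda_iz+z\subseteq K_i$.

Let $e$ be good in $G$. Each bundle is a sum $x+y+w$ of three cycles meeting pairwise exactly in $e$: form $y$ and $w$ from $e$ and two of its paths. For distinct $i,j,l$, the cycles $\Lambda_ix,\Lambda_jy,\Lambda_lw$ also meet pairwise exactly in $e$. By Lemma~\ref{l:par},
\[s_e(\Lambda_ix)+s_e(\Lambda_jy)+s_e(\Lambda_lw)=0.\]
As there are four indices, $s_e(\Lambda_ix)$ does not depend on $i$, and likewise for $y$ and $w$. So $s_e\circ\Lambda_1$ vanishes on all bundles. By Lemma~\ref{l:flow}, the restriction of $s_e$ to $\C_1$ is trivial at $e$.

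Put $\zeta=5\eta m$ and $Z_1=\{z\in Z(F'):[z]\in[\C_1]\}$. Since $\C_1$ has codimension at most $\zeta$ in $Z(F)$, so does $Z_1$ in $Z(F')$. By~\eqref{e:triv}, each good edge gives half-edges $a_1,b_1$, similar to its own, with $z(a_1)=z(b_1)$ for all $z\in Z_1$. By Lemma~\ref{l:crit}(c) they lie in two distinct edges of $F'$. Each edge of $F'$ arises from at most eight good edges. So Lemma~\ref{l:many} gives $N\ge\gamma m/15$ disjoint pairs of edges of $F'$, each orthogonal to $Z_1$. Let $P$ be their union.

Let $X_1,\dots,X_t$ be the vertex sets of those components of $F'-P$ with $\partial_{F'}X_i\ne\emptyset$. These cuts span all cuts contained in $P$. Their sizes are at least four and sum to at most $4N$, so $t\le N$. The unions of pairs that are orthogonal to all of $Z(F')$, and hence are cuts, form a space of dimension at least $N-\zeta$. Thus $t\ge N-\zeta$, and at most $2\zeta$ of the cuts $\partial_{F'}X_i$ have more than four edges.

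Form the matrix whose row $i$ records the parity of $\partial_{F'}X_i$ on each pair. It has rank at most $t-(N-\zeta)\le\zeta$. Each column has at most four non-zero entries, so at most $4\zeta$ rows are non-zero. Also, at most $m/R\le\zeta$ of the $X_i$ have more than $R$ vertices.

By Lemma~\ref{l:small} for $F'$, at least $N-8\zeta>N/2$ of the $X_i$ are therefore single vertices of degree four whose stars are unions of pairs. Since $|P|=2N$, two of these stars share an edge, and so they share its whole pair. This contradicts Lemma~\ref{l:conf}(a) for $F'$.
\end{proof}

\section{The proof of Theorem~\ref{t2}}

Let $F,F'$ be the medial graphs of $\G,\bH$, with Lagrangians $L,L'$. Recall that $\dim(L\cap T_X)$ is the distance from $X$ to the feasible sets of $D(\G)$, and that half-twists give access to all states. Therefore
\begin{equation}\label{e:h}
\begin{split}
h&=\max_X\,|\dim(L\cap T_X)-\dim(L'\cap T_X)|,\\
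h^+&=\max_{T\text{ a state}}|\dim(L\cap T)-\dim(L'\cap T)|.
\end{split}
\end{equation}

\begin{lemma}\label{l:mat}
Let $M,M'$ be binary matroids on $E$ whose rank functions differ by at most $t$. Suppose that their cycle spaces $B,B'$ satisfy $B\cap B'=0$ and $\dim B'\le\dim B$, and that $B$ is the cut space of a graph. Then $\dim B=O(t)$.
\end{lemma}
\begin{proof}
Let $s=\dim B>0$. Choose a set $E_0$ of at most $2s$ elements such that projection onto $E_0$ is injective on $B+B'$. The subgraph with edge set $E_0$ has rank $s$, so at least $s/2$ of its stars have between one and seven edges. Among them are $N\ge s/16$ disjoint stars $S_1,\dots,S_N$. Each $S_i$ is the projection of some $b_i\in B$. For $A\supseteq E\setminus E_0$ put
\[\Phi(A)=\sum_i\big(r_{M/A}(S_i\setminus A)+r_{M'/A}(S_i\setminus A)\big)\le14N.\]
No term increases when $A$ grows. We claim that if $|A\cap E_0|\le N/4$, then adding at most $14t$ elements to $A$ can lower $\Phi$ by at least $N/4$.

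At most $N/4$ of the $S_i$ meet $A$. Suppose that $S_i$ avoids $A$, and that $M/A$ and $M'/A$ agree on it. Then $S_i$ is a cycle of both, so $b_i+b_i'$ is supported on $A$ for some $b_i'\in B'$. These vectors are independent, and stay so on projection to $A\cap E_0$. So there are at most $N/4$ such indices.

Each remaining $S_i$ has a subset $Q_i$ that is dependent in exactly one of $M/A$ and $M'/A$. At least $N/4$ are dependent in the same one; say $M/A$, the other case being identical. Add these $Q_i$ to $A$ one at a time, for as long as an unused one is independent in the current $M'/A$. Each step increases $r_{M'}(A)-r_M(A)$, so there are at most $2t$ steps. Afterwards each of these $Q_i$, and hence its $S_i$, has lost rank in the contraction of $M'$. This proves the claim.

Starting from $A=E\setminus E_0$, the claim cannot be applied $57$ times. So $56\cdot14t>N/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
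(1) Put $k=\rho(L,L')$. By~\eqref{e:h}, $h^+\le k$. By Theorem~\ref{t1} it remains to prove $k=O(h^+\log(h^++1))$. If $h^+=0$ then $k=0$, so we may assume that $h^+\ge1$ and $k$ is large.

If $L\cap L'\ne0$, some $p\in U_e$ is not orthogonal to it, and so $p\notin L+L'$. Detach both pairs of the pairing $p$ in both graphs. By Lemma~\ref{l:red} this preserves $k$. It also preserves $\dim(L\cap T)$ and $\dim(L'\cap T)$ for states containing $p$, so $h^+$ does not increase. We may therefore assume that $L\cap L'=0$, so that $F$ has $k$ vertices. After joins we may assume that $F$ is connected.

A graph with $k$ vertices and at least $3k/2$ edges has a circuit of length $O(\log k)$~\cite{AHL}. So $F$ has $\Omega(k/\log k)$ edge-disjoint circuits. By~\eqref{e:null}, some state $T$ has $\dim(L\cap T)=\Omega(k/\log k)$.

Regard $B=L\cap T$ and $B'=L'\cap T$ as subspaces of $T\cong\GF(2)^E$. Each is a cut space: take the closed trails as vertices, and let $e$ join the trails passing through it. For $A\subseteq E$, the dimension of the part of $B$ supported on $A$ is the minimum of $\dim(L\cap T_1)$ over states $T_1$ agreeing with $T$ on $A$. To see this, choose the remaining vectors one at a time; since $L=L^\perp$, at most one of the three choices raises the dimension. The same holds for $B'$. So the matroids with cycle spaces $B$ and $B'$ have rank functions differing by at most $h^+$. Lemma~\ref{l:mat}, applied with the larger space first, gives $k/\log k=O(h^+)$, as required.

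(2) There are arbitrarily large connected 4-regular graphs $F$ with $n$ vertices and girth $g=\Omega(\log n)$~\cite{ES}. Take the pairings $\alpha_e$ from an Euler tour, and choose the $\beta_e$ arbitrarily. This gives a one-vertex ribbon graph $\G$, so $D(\G)=D(\mat A)$ for some $\mat A$. Let $\bH$ be obtained by half-twisting every edge. Then $D(\bH)=D(\mat A+\mat I)$, so $d(\G,\bH)\ge n$. Both medial graphs have girth $g$, so $h^+\le2n/g$ by~\eqref{e:null} and~\eqref{e:h}. Hence $h^+\log(h^++1)=O(n)$, and $h^+$ is unbounded by (1).

(3) Let $F$ have vertex set $\mathbb Z_n$ and arcs $i\to i+1$ and $i\to i+2$. Let $\alpha_i,\beta_i$ be the two pairings of incoming with outgoing arcs. The directions orient the vertex boundaries consistently, so the resulting ribbon graph $\G$ is orientable. The steps along any directed closed trail sum to at least $n$, and all the steps sum to $3n$. Thus $\dim(L\cap T_X)\le2$ for every $X$.

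Let $\bH$ have one vertex and $n$ pairwise interlaced orientable loops. Its matrix is $\mat J+\mat I$, where $\mat J$ is the all-ones matrix, and its feasible sets are the sets of even size. So $h\le2$. The state $T$ spanned by the vectors $\alpha_i+\beta_i$ gives a single closed trail of $F$, so $L\cap T=0$. But $\dim(L'\cap T)=\dim\ker\mat J=n-1$. Hence $d(\G,\bH)\ge\rho(L,L')\ge n-1$.
\end{proof}

We finish with two consequences of Theorem~\ref{t1} and its proof. The first holds because $\rho$ can be computed by Gaussian elimination.

\begin{corollary}
For ribbon graphs on the same edge set, $d(\G,\bH)$ can be approximated within an absolute constant factor in polynomial time.
\end{corollary}

The second concerns circle graphs. The \emph{tour graph} of a chord diagram is the 4-regular graph obtained by contracting its chords. It is the medial graph of any one-vertex ribbon graph obtained by thickening the chords. The matrix of that ribbon graph is the adjacency matrix of the intersection graph, with a diagonal that can be chosen freely by half-twists. So Theorem~\ref{t3} gives the following.

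\begin{corollary}
Suppose that the adjacency matrices of the intersection graphs of two chord diagrams differ, off the diagonal, by a symmetric matrix of rank $k$ over $\GF(2)$. Then their tour graphs are related, up to isomorphism, by joins, separations, mutations and at most $Ck$ switches.
\end{corollary}

\end{document}
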